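\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,longtable,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\CR}{CR}

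\title{Level Surfaces of the Log-Correlated Gaussian Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the $\SLE_4$ level lines of the planar restrictions of the log-correlated Gaussian field on $\R^d$, $d\ge3$, cannot be assembled into level surfaces. In this sense a question of Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV17} has a negative answer in every dimension. The obstruction is that level lines in two transversal planes meet in a set of dimension strictly less than $1/2$.
\end{abstract}

\tableofcontents

\section{Introduction}
In this work we study level sets of the log-correlated Gaussian field on $\R^d$, the centred Gaussian distribution $h$ with covariance $-\log|x-y|$. For $d=2$ this is the Gaussian free field (GFF). Although it has no pointwise values, Schramm and Sheffield \cite{SS09,SS13} showed that it has level lines, which are $\SLE_4$ curves determined by the field. For $d\ge3$ one can restrict $h$ to any two-dimensional affine plane $P$, and the restriction $h_P$ is a GFF. Every plane therefore carries a set $\mcL_P$ of level lines.

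Duplantier, Rhodes, Sheffield and Vargas \cite[Sec.~1.1]{DRSV17} ask whether level surfaces of $h$ can be canonically defined in a similar way when $d\ge3$. They draw level surfaces of approximations to $h$, and expect the planar sections of these surfaces to look like $\SLE_4$ loops. For a continuous function, taking a level set commutes with restricting to a plane. We use this property to give the question a precise meaning: a level surface $S$ of $h$ should satisfy
\begin{equation}\label{eq:compatible}
S\cap P\subset\mcL_P\qquad\text{for almost every plane }P\;.
\end{equation}
We prove that there is no such surface.

\subsection{Main results}
Let $d\ge3$. The sets $\mcL_P$ are introduced in Definition~\ref{def:level}, and they may include level lines at any fixed countable set of heights. We obtain the following.
\begin{itemize}
\item Almost surely, no set $S\subset\R^d$ satisfying \eqref{eq:compatible} contains a topological hypersurface, however small. Moreover, almost every planar section of such a set contains no non-degenerate continuum, and hence no arc of a level line (Theorem~\ref{thm:main}). We do not assume that $S$ is closed, measurable, or determined by $h$.
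\item If two planes $P$ and $Q$ meet in a line at an angle $\theta>0$, then almost surely
\[
\dim(\mcL_P\cap\mcL_Q)\le\tfrac12-c\;,
\]
where $c=c(d,\theta)>0$ (Theorem~\ref{thm:gap}). For comparison, $1/2$ is the dimension obtained by slicing an $\SLE_4$ curve with a line.
\item The same loss of dimension occurs for the two-valued sets which interpolate between level lines and the $\CLE_4$ carpet. It persists if the right-hand side of \eqref{eq:compatible} is slightly thickened (Theorem~\ref{thm:sections} and Remark~\ref{rem:thick}).
\item The restriction of the field to a line can identify only a part of dimension at most $1/2-c$ of the set where level lines cross that line (Corollary~\ref{cor:trace}).
\end{itemize}

\subsection{Relationship to past work}
\begin{itemize}
\item The closest earlier work is that of Ding, Gwynne and Zhuang \cite{DGZ24}, who prove that the thick points of the field contain an unbounded path when $d$ is sufficiently large. They point out that this suggests that level surfaces are badly behaved in such dimensions. We do not know of an earlier theorem excluding level surfaces. Our argument does not involve thick points and applies already for $d=3$.
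\item We rely on the theory of local sets and level lines from \cite{SS13,WW17}, on the two-valued sets of Aru, Sep\'ulveda and Werner \cite{ASW19,AS18}, and on Beffara's computation of the dimension of $\SLE_4$ \cite{Bef08}. The statements we need are collected in Section~\ref{sec:local}. For restrictions of the field to subspaces we refer to \cite{DRSV17,LSSW16}.
\item Counting the concentric annuli in which a favourable event occurs, and producing such events by adding a bump function to the field, are established techniques for the GFF, cf.\ \cite{MQ20,GM20}. Porosity at a positive proportion of scales goes back to \cite{KR97}. What is new here is a comparison of the Gaussian tails of one observable under conditionings in two different planes.
\end{itemize}

\subsection{Outline of the article}
Section~\ref{sec:prelim} introduces the field and a class of random sets, called contours, which includes level lines. It also states a porosity lemma, Lemma~\ref{lem:porous}.

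In Section~\ref{sec:walls} we fix planes $P$ and $Q$ meeting in a line $\ell$. We say that there is a \emph{wall} around $x\in\ell$ at a given scale if the local averages of $h$ increase by a large amount $M$ everywhere across a thin ring in $Q$. A contour in $Q$ which passes through $x$ has to cross this ring, and it pins the field at $N$ separate places in doing so. Given such a contour, a wall has probability at most $e^{-cNM^2}$, and $N$ can be chosen as large as we like. A contour in $P$, by contrast, misses the ring at most scales. Given such a contour, we can create a wall by adding a bump function, at a cost $e^{-CM^2}$ with $C$ independent of $N$.

The frequency of walls therefore distinguishes typical points of $\mcL_P\cap\ell$ from typical points of $\mcL_Q\cap\ell$. Section~\ref{sec:gap} turns this into a dimension bound, and Section~\ref{sec:surfaces} combines the bound with Marstrand's slicing theorem to exclude level surfaces. The proof of the porosity lemma is independent of Sections~\ref{sec:walls}--\ref{sec:surfaces} and is given in Section~\ref{sec:porous}.

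\paragraph{Notation:}
A plane is a two-dimensional affine subspace, and ``almost every plane'' refers to the isometry invariant measure on planes. We write $\dim$ for Hausdorff dimension. Discs $B=B(y,t)$ are open and lie in a plane which is clear from the context. We set $2B=B(y,2t)$ and write $\psi_B$ for the uniform probability measure on $B$. For a function $v$ on a plane, $\|v\|_{\nabla,U}^2:=\frac1{2\pi}\int_U|\nabla v|^2$, and we omit $U$ if it is the whole plane. The symbol $\lesssim$ denotes an inequality up to a constant factor. Finally, $\lambda:=\pi/2$.

\section{Preliminary probabilistic notions}\label{sec:prelim}

\subsection{The field and its planar restrictions}
Let $\mcM$ be the space of compactly supported finite signed measures $\mu$ on $\R^d$ for which $\log|x-y|$ is integrable against $|\mu|\otimes|\mu|$. Let $\mcM_0$ be the subspace of measures of total mass zero.

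\begin{definition}\label{def:field}
The log-correlated Gaussian field is the centred Gaussian process $(h(\mu))_{\mu\in\mcM_0}$ with
\[
\EE[h(\mu)h(\nu)]=-\iint\log|x-y|\,\mu(dx)\,\nu(dy)\;.
\]
To fix the additive constant, we choose any probability measure $\rho\in\mcM$ whose support is not contained in a plane, and set $h(\mu):=h(\mu-\mu(1)\rho)$ for $\mu\in\mcM$.
\end{definition}

Testing against densities on a plane $P$ gives a random distribution $h_P$ on $P$, which is a whole-plane GFF modulo constants. Thus, for $\mu\in\mcM_0$ with a bounded density on $P$,
\begin{equation}\label{eq:variance}
\Var h(\mu)=\sup\big\{\mu(v)^2\ :\ v\in C_c^\infty(P),\ \|v\|_\nabla\le1\big\}\;.
\end{equation}
By a GFF in a bounded open set $U\subset P$ we always mean one with zero boundary conditions. Its variances are given by \eqref{eq:variance} with $C_c^\infty(U)$ in place of $C_c^\infty(P)$, with no condition on the mass of $\mu$.

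For a disc $D\subset P$ and $x\in D$, let $\omega_x$ be harmonic measure on $\partial D$ seen from $x$. The function $\mfh_D(x):=h(\omega_x)$ is harmonic in $D$, and $\Gamma_D:=h_P-\mfh_D$ is a GFF in $D$.

If $d$ is odd, then $h$ is the restriction of the field on $\R^{d+1}$ defined with the same $\rho$. When proving statements about finitely many fixed planes we may therefore assume that $d$ is even, \emph{and we do so until the end of Section~\ref{sec:gap}}. In even dimensions, $-\log|x|$ is the fundamental solution of a positive multiple $L$ of the differential operator $(-\Delta)^{d/2}$. For $f\in C_c^\infty(\R^d)$, the variable $\xi_f:=h(Lf)$ then satisfies
\begin{equation}\label{eq:xi}
\EE[\xi_f\,h(\mu)]=\mu(f)-\mu(1)\rho(f)\;,\qquad \EE[\xi_f\xi_{f'}]=\int f\,Lf'\;.
\end{equation}
In particular, functions with disjoint supports give independent variables, and $\Var\xi_f$ does not change when $f$ is composed with a similarity.

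\begin{lemma}\label{lem:shift}
Let $D\subset P$ be a disc and let $g$ be a random element of $C_c^\infty(D)$ which is measurable with respect to $\mfh_D$. There is a random $G\in C_c^\infty(\R^d)$ with $G|_P=g$ such that the law of $h+G$ is absolutely continuous with respect to that of $h$. Replacing $h$ by $h+G$ replaces $\Gamma_D$ by $\Gamma_D+g$.
\end{lemma}
\begin{proof}
Write $\R^d=P\times P^\perp$. Fix $\chi_0\in C_c^\infty(P^\perp)$ with $\chi_0(0)=1$, and $\chi_1\in C_c^\infty(\R^d\setminus P)$ with $\rho(\chi_1)=1$. Set
\[
G:=g\otimes\chi_0-\rho(g\otimes\chi_0)\,\chi_1\;,
\]
so that $G|_P=g$ and $\rho(G)=0$. If $g$ is deterministic, then \eqref{eq:xi} shows that $\xi_G$ is orthogonal to every $h(\omega_x)$, and that $\EE[\xi_Gh(\mu)]=\mu(G)$ for all $\mu\in\mcM$. Hence $G$ lies in the Cameron--Martin space of the process $h-\EE[h\,|\,\mfh_D]$. This process is independent of $\mfh_D$, so for random $g$ we can apply the Cameron--Martin theorem conditionally on $\mfh_D$. The last claim holds because $G$ vanishes on $\partial D$.
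\end{proof}

\subsection{Local sets}\label{sec:local}
Let $\Gamma$ be a GFF in a bounded simply connected domain $D$. A random compact set $A$ with $\partial D\subset A\subset\overline D$ is a \emph{local set} if $\Gamma$ is the sum of a distribution harmonic in $D\setminus A$ and a field which, given $A$ and this distribution, is a GFF in $D\setminus A$. We use the following known facts.

\begin{itemize}
\item[(F1)] Let $U\subset D$ be open. Let $\mcF_U$ be the completed $\sigma$-algebra generated by the Dirichlet pairings $(\Gamma,v)_\nabla$ with $v\in H_0^1(D)$ harmonic in $U$. If a local set $A$ is a measurable function of $\Gamma$, then the event $\{A\cap U=\emptyset\}$, and the value of $A$ on this event, are $\mcF_U$-measurable. This is \cite[Lem.~3.9]{SS13} for a set determined by the field.

\item[(F2)] For $a\ge\lambda$ there is a connected, Lebesgue null local set $\bA_a$, the \emph{two-valued set}, and a function $H$ equal to $a$ or to $-a$ on each component of $D\setminus\bA_a$, such that given $(\bA_a,H)$ the field $\Gamma-H$ is a GFF in $D\setminus\bA_a$. Both are measurable functions of $\Gamma$. If $\CR$ denotes conformal radius and $x\in D$, then
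\[
\log\CR(x,D)-\log\CR(x,D\setminus\bA_a)
\]
has the law of the exit time of a standard Brownian motion from $[-a,a]$. The set $\bA_{2\lambda}$ is the $\CLE_4$ carpet. See \cite{ASW19} and \cite[Sec.~3]{AS18}, where $\bA_a$ is denoted by $\bA_{-a,a}$.

\item[(F3)] The set $\bA_\lambda$ is the closure of a countable union of zero level lines of $\Gamma$, which are simple arcs in $D$ with endpoints on $\partial D$, see \cite[Sec.~3.2]{AS18}. These arcs are locally absolutely continuous with respect to $\SLE_4$. Almost surely each of their non-degenerate subarcs has dimension $3/2$, by \cite{Bef08} and the Markov property of $\SLE_4$ at rational times.
\end{itemize}

To reach level lines which do not touch $\partial D$ one iterates this construction, cf.\ \cite{ASW19,APS20}. Set $\bA_a^0:=\partial D$. Obtain $\bA_a^m$ from $\bA_a^{m-1}$ by adding, in each component of $D\setminus\bA_a^{m-1}$, the two-valued set of the GFF remaining in that component. The sets $\bA^m_a$ are connected local sets determined by $\Gamma$. For $a=\lambda$ they are built from level lines with heights in $\lambda\mathbb{Z}$.

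Our estimates use only the following properties of these sets.

\begin{definition}\label{def:admissible}
Let $D$ be a disc and $\kappa\in(0,1/2]$. A pair of local sets $A_0\subset A$, both measurable functions of $\Gamma$, is $\kappa$-admissible if the following hold.
\begin{enumerate}
\item The set $A$ is connected.
\item There is a random $H\in L^\infty(D)$, of essential oscillation at most $2\pi$ on each component of $D\setminus A_0$, such that given $\mcF:=\sigma(A_0,A,H)$ the field $\Gamma-H$ is a GFF in $D\setminus A$.
\item For every $s>0$, uniformly over $x\in D$ and $r>0$,
\begin{equation}\label{eq:onepoint}
\PP\big(\dist(x,A_0)>s,\ \dist(x,A)\le r\big)\lesssim_s r^\kappa\;.
\end{equation}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:examples}
For $a\in[\lambda,2\lambda]$ and $m\ge1$, the pair $(\bA_a^{m-1},\bA_a^m)$ is $\kappa_a$-admissible, where $\kappa_a:=\pi^2/(8a^2)$. In particular $\kappa_\lambda=1/2$.
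\end{lemma}
\begin{proof}
The first two properties follow from (F2), the oscillation being at most $2a\le2\pi$. For the third, condition on the first $m-1$ steps. On the event in \eqref{eq:onepoint}, Koebe's theorem shows that the last step reduces the conformal radius at $x$ from at least $s$ to at most $4r$. The exit time in (F2) exceeds $t$ with probability $\lesssim e^{-\kappa_at}$, and we take $t=\log(s/4r)$.
\end{proof}

\subsection{Contours}
Level lines of $h_P$ are defined by local absolute continuity with respect to a GFF in a disc. Lemma~\ref{lem:shift} guarantees that the following sets are almost surely well defined.

\begin{definition}\label{def:contour}
A $\kappa$-contour of $h_P$ is a random set of the form
\[
A(\Gamma_D+g)\setminus A_0(\Gamma_D+g)\;,
\]
where $D\subset P$ is a disc, $(A_0,A)$ is $\kappa$-admissible, and $g$ is as in Lemma~\ref{lem:shift}.
\end{definition}

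Fix a non-empty countable set of heights $\mathfrak{U}\subset\R$, and orthonormal coordinates on each plane which depend on the plane in a Borel way. For a disc $D$, let $\chi_D\in C_c^\infty(D)$ be the rescaling of a fixed cut-off function equal to $1$ on $\frac12D$. The field
\[
\Phi_{D,u}:=\Gamma_D+\chi_D\cdot(\mfh_D-u)
\]
agrees with $h_P-u$ on $\frac12D$.

\begin{definition}\label{def:level}
For $a\in[\lambda,2\lambda]$ we set
\[
\mcA_P^a:=\bigcup_{D}\ \bigcup_{u\in\mathfrak{U}}\ \bigcup_{m\ge1}\ \bA_a^m(\Phi_{D,u})\cap\tfrac12D\;,
\]
where $D$ runs over the discs in $P$ with rational centre and radius. We write $\mcL_P\subset\mcA_P^\lambda$ for the corresponding union of the level lines from which the sets $\bA_\lambda^m(\Phi_{D,u})$ are built.
\end{definition}

Thus $\mcL_P$ consists of level lines of $h_P$ with heights in $\mathfrak U+\lambda\mathbb{Z}$. By Lemma~\ref{lem:examples}, the set $\mcA_P^a$ is covered by countably many $\kappa_a$-contours.

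\begin{remark}
Our results do not depend on this way of listing the level lines. For instance, let $\gamma$ be the chordal level line of \cite{SS13} between two points of $\partial D$. Then $(\partial D,\partial D\cup\gamma)$ is $\frac12$-admissible, since $|H|\le2\lambda$ and \eqref{eq:onepoint} is the one-point estimate for $\SLE_4$ from \cite{Bef08}. Countably many curves of this kind could be added to $\mcL_P$ with no change in the proofs.
\end{remark}

\begin{remark}\label{rem:versions}
The pull-back of $h$ under an isometric embedding $\R^2\to\R^d$ is continuous in probability as a function of the embedding. Hence $h_P$ has a version which is jointly measurable in $P$ and the randomness, and we fix one. The sets in Definition~\ref{def:level} are countable unions of compact sets which are Borel functions of $h_P$, so we may apply Fubini's theorem to statements about their dimensions. Any two such versions agree almost surely for almost every $P$.
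\end{remark}

\subsection{Pinning and porosity lemmas}
The first lemma says that a connected local set pins the field wherever it passes.

\begin{lemma}\label{lem:pinning}
There is an absolute constant $C_0$ with the following property. Let $D$ be a disc, let $A$ be compact and connected with $\partial D\subset A\subset\overline D$, and let $\Gamma^A$ be a GFF in $D\setminus A$. Let $B_i$ be finitely many discs whose closures meet $A$, such that the discs $2B_i$ are disjoint and contained in $D$. Then, for all real $b_i$,
\[
\Var\Big(\sum_ib_i\,\Gamma^A(\psi_{B_i})\Big)\le C_0\sum_ib_i^2\;.
\]
\end{lemma}
\begin{proof}
By the variance formula and the Cauchy--Schwarz inequality, it is enough to show that $\psi_B(v)^2\le C_0\|v\|_{\nabla,2B}^2$ for $B=B_i$ and $v\in C_c^\infty(D\setminus A)$. By scaling we may take $B=B(0,1)$. Since $A$ is connected, $v$ has a zero on every circle $\{|z|=t\}$ with $1<t<2$. On such a circle, $\int v^2\le(2\pi t)^2\int|\nabla v|^2$. Integrating in $t$ gives
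\[
\int_{2B\setminus B}v^2\le16\pi^2\int_{2B}|\nabla v|^2\;.
\]
Finally, the Poincar\'e inequality on $2B$ bounds the difference between the averages of $v$ over $B$ and over $2B\setminus B$ by a constant times $\|v\|_{\nabla,2B}$.
\end{proof}

We next introduce scales along a line $\ell$. As $\rho$ is arbitrary, we may assume that $\ell=\R e$ for a unit vector $e$, and we identify $\ell$ with $\R$. Set
\begin{equation}\label{eq:scales}
r_k:=10^{-k}\;,\qquad K_n:=\{n+1,\dots,2n\}\;,\qquad\eps_n:=r_{2n+1}\;.
\end{equation}
For $x\in\ell$, let $x_k$ be the largest multiple of $r_{k+1}$ not exceeding $x$. Then $|x-x_k|<r_k/10$, and $(x_{2n})_k=x_k$ for all $k\le2n$. The shells
\[
\Sigma_k(x):=\{z\in\R^d\ :\ r_k/2<|z-x|<2r_k\}
\]
are pairwise disjoint.

Let $(A_0,A)$ be an admissible pair in a disc $D$ whose plane contains $\ell$. Given $s>0$ and $x\in\ell\cap D$, we write
\begin{equation}\label{eq:En}
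E_n(x):=\big\{\dist(x,A_0)>s,\ \dist(x,A)\le\eps_n\big\}\;.
\end{equation}
\emph{We always take $n$ so large that $2r_{n+1}<s$.} If $\dist(x,A_0)>s$, then the parts of the shells $\Sigma_k(x)$, $k\in K_n$, in the plane of $D$ all lie in one component of $D\setminus A_0$.

\begin{lemma}\label{lem:porous}
There is an absolute constant $\delta\in(0,1/10)$ with the following property. In the setting above, let
\begin{gather*}
U_k(x):=B(x_k+r_ke,\delta r_k)\cup B(x_k-r_ke,\delta r_k)\;,\\
O_n(x):=\{k\in K_n\ :\ A\cap U_k(x)=\emptyset\}\;.
\end{gather*}
Then
\[
\PP\big(\dist(x,A_0)>s,\ |O_n(x)|<3n/4\big)\le2\cdot100^{-n}\;.
\]
\end{lemma}

The proof is deferred to Section~\ref{sec:porous}.

\section{Walls}\label{sec:walls}
Throughout this section, $P$ and $Q$ are planes which meet in the line $\ell=\R e$ at an angle $\theta\in(0,\pi/2]$.

\subsection{Definition and choice of constants}\label{sec:constants}
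We make three choices, in the order given. They depend only on $d$ and $\theta$.

\emph{The ring.} The unit circle of $Q$ meets $P$ only at $\pm e$. We can therefore fix $\eta\in(0,1/100)$ such that the closed $3\eta$-neighbourhood $V\subset\R^d$ of this circle satisfies
\begin{equation}\label{eq:ring}
V\cap P\subset B(e,\delta)\cup B(-e,\delta)\;.
\end{equation}
Let $R^\pm:=\{z\in Q:\eta\le\pm(|z|-1)\le2\eta\}$. Fix $f\in C_c^\infty(\R^d)$ supported in $V$ with $f=1$ on $R^+$ and $f=0$ on $R^-$, and set $\sigma:=(\Var\xi_f)^{1/2}>0$.

\emph{The test discs.} Fix an integer $N\ge160\,C_0\sigma^2$ and set $\tau:=\eta/(5N)$. For $1\le j\le N$, let $\mathcal{C}_j^\pm\subset R^\pm$ be the circle about the origin of radius $1\pm\big(\eta+(j-\frac12)\eta/N\big)$. Choose a finite $\tau$-dense subset $Y_j^\pm$ of $\mathcal{C}_j^\pm$, and let $Y^\pm:=\bigcup_jY_j^\pm$. The discs $B(y,2\tau)\subset Q$ with $y\in Y^\pm$ lie in $R^\pm$, and two of them are disjoint if their centres lie on different circles. By the Poincar\'e inequality on the annulus $R:=\{z\in Q:0.9<|z|<1.1\}$, there is a constant $C_1$ such that
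\begin{equation}\label{eq:C1}
\big(\psi_{B(y,\tau)}(v)-\psi_{B(y',\tau)}(v)\big)^2\le C_1\|v\|^2_{\nabla,R}
\end{equation}
for all $y\in Y^+$, $y'\in Y^-$ and smooth $v$.

\emph{The height.} For $M>0$ let $p:=\frac14\PP(Z>4\sigma M)$, where $Z$ is a standard Gaussian variable. We fix $M\ge4\pi$ so large that
\begin{equation}\label{eq:M}
2\,|Y^+|\,|Y^-|\,e^{-M^2/(8C_1)}\le\frac1{100}\qquad\text{and}\qquad\beta:=e^{-NM^2/(16C_0)}\le e^{-2}p\;.
\end{equation}
The second condition can be met because $\beta\le e^{-10\sigma^2M^2}$, whereas $p=e^{-(8+o(1))\sigma^2M^2}$ as $M\to\infty$. It is essential here that $\sigma$ was fixed before $N$. Finally, we set
\begin{equation}\label{eq:c}
c=c(d,\theta):=\frac{p}{8\log10}\in(0,1/2)\;,\qquad\text{so that}\quad e^{-pn/4}\lesssim\eps_n^c\;.
\end{equation}

For $x\in\ell$, the similarity $\Theta_{k,x}(z):=x_k+r_kz$ preserves both $P$ and $Q$, and it maps $V\cup R$ into $\Sigma_k(x)$. We write $\psi_{k,y}$ for the uniform probability measure on the disc $\Theta_{k,x}(B(y,\tau))\subset Q$, suppressing the dependence on $x$.

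\begin{definition}\label{def:wall}
For a field $\Psi$ defined near $x\in\ell$ in $Q$, we set
\[
T_k(x;\Psi):=\min_{y\in Y^+,\ y'\in Y^-}\Psi(\psi_{k,y}-\psi_{k,y'})\;.
\]
We say that $\Psi$ has a wall of height $t$ around $x$ at scale $k$ if $T_k(x;\Psi)>t$, and we write $\mcN_n(x;\Psi,t)$ for the number of $k\in K_n$ for which this holds.
\end{definition}

\begin{remark}\label{rem:stable}
Two properties are immediate from the definition. First, $\mcN_n(x;\Psi,t)=\mcN_n(x_{2n};\Psi,t)$. Second, if $\Psi-\Psi'$ is a continuous function near $x$, then $T_k(x;\Psi)-T_k(x;\Psi')\to0$ as $k\to\infty$.
\end{remark}

\subsection{Walls around a contour in the same plane}

\begin{prop}\label{prop:rare}
Let $D\subset Q$ be a disc and let $(A_0,A)$ be $\kappa$-admissible for $\Gamma=\Gamma_D$. For every $s>0$, uniformly over $x\in\ell\cap D$ and $n$,
\[
\PP\big(E_n(x),\ \mcN_n(x;\Gamma,M)\ge pn\big)\lesssim_s\eps_n^{\kappa+c}\;.
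\]
\end{prop}
\begin{proof}
We condition on $\mcF$ and work on the event $E_n(x)\in\mcF$. Let $k\in K_n$. The connected set $A$ contains $\partial D$ and a point within distance $r_k/5$ of $x_k$, so it meets each of the $2N$ circles $\Theta_{k,x}(\mathcal{C}_j^\pm)$. We can therefore choose $\mcF$-measurable points $y_{k,j}^\pm\in Y_j^\pm$ such that $A$ meets the closure of $\Theta_{k,x}(B(y_{k,j}^\pm,\tau))$. As $k$, $j$ and the sign vary, the doubles of these discs are disjoint and contained in $D$. Since a minimum is at most an average,
\[
T_k(x;\Gamma)\le W_k:=\frac1N\sum_{j=1}^N\Gamma\big(\psi_{k,y_{k,j}^+}-\psi_{k,y_{k,j}^-}\big)\;.
\]

Let $J\subset K_n$ be non-empty. Given $\mcF$, the sum $\sum_{k\in J}W_k$ is Gaussian. Its mean is at most $2\pi|J|\le M|J|/2$, by the bound on the oscillation of $H$. It involves $2N|J|$ disc averages with coefficients $\pm1/N$, so by Lemma~\ref{lem:pinning} its variance is at most $2C_0|J|/N$. Hence
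\[
\PP\big(T_k(x;\Gamma)>M\text{ for all }k\in J\ \big|\ \mcF\big)\le\exp\Big(-\frac{(M|J|/2)^2}{4C_0|J|/N}\Big)=\beta^{|J|}\;.
\]
We sum over all $J$ of cardinality $m:=\lceil pn\rceil$ and use \eqref{eq:M} to obtain
\[
\PP\big(\mcN_n(x;\Gamma,M)\ge pn\ \big|\ \mcF\big)\le\binom nm\beta^m\le\Big(\frac{e\beta}{p}\Big)^m\le e^{-pn}\;.
\]
The claim follows from \eqref{eq:onepoint} and \eqref{eq:c}.
\end{proof}

\subsection{Walls around a contour in a transversal plane}

\begin{prop}\label{prop:frequent}
Let $D\subset P$ be a disc and let $(A_0,A)$ be $\kappa$-admissible for $\Gamma=\Gamma_D$. For every $s>0$, uniformly over $x\in\ell\cap D$ and $n$,
\[
\PP\big(E_n(x),\ \mcN_n(x;h,3M)<pn\big)\lesssim_s\eps_n^{\kappa+c}\;.
\]
\end{prop}
\begin{proof}
We may assume that $\dist(x,\partial D)>s$, since otherwise $E_n(x)$ is empty. For $k\in K_n$ let $f_k:=f\circ\Theta_{k,x}^{-1}$ and $\xi_k:=\xi_{f_k}/\sigma$. The functions $f_k$ are supported in the disjoint shells $\Sigma_k(x)$, so the $\xi_k$ are independent standard Gaussians. For $y\in Y^+$ and $y'\in Y^-$, equation \eqref{eq:xi} gives
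\[
\EE\big[\xi_j\,h(\psi_{k,y}-\psi_{k,y'})\big]=\sigma^{-1}\mathbf{1}_{\{j=k\}}\;.
\]
Thus
\[
X_k^{y,y'}:=h(\psi_{k,y}-\psi_{k,y'})-\xi_k/\sigma
\]
is the projection of $h(\psi_{k,y}-\psi_{k,y'})$ onto the orthogonal complement of all the $\xi_j$. Writing $T_k^\perp:=\min_{y,y'}X_k^{y,y'}$, we have
\begin{equation}\label{eq:split}
T_k(x;h)=T_k^\perp+\xi_k/\sigma\;.
\end{equation}

We first show that $T_k^\perp\ge-M$ at most scales. Fix $J\subset K_n$ and a pair $(y_k,y_k')\in Y^+\times Y^-$ for each $k\in J$. The annuli $\Theta_{k,x}(R)$ are disjoint, so \eqref{eq:variance}, \eqref{eq:C1} and the Cauchy--Schwarz inequality give
\[
\Var\Big(\sum_{k\in J}X_k^{y_k,y_k'}\Big)\le\Var\Big(\sum_{k\in J}h(\psi_{k,y_k}-\psi_{k,y_k'})\Big)\le C_1|J|\;.
\]
The sum on the left is therefore less than $-M|J|$ with probability at most $e^{-M^2|J|/(2C_1)}$. Let $I:=\{k\in K_n:T_k^\perp<-M\}$. A union bound over the possible values of $I$ and of the minimising pairs, together with \eqref{eq:M}, yields
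\begin{equation}\label{eq:I}
\PP(|I|>n/4)\le\big(2|Y^+||Y^-|\big)^ne^{-M^2n/(8C_1)}\le100^{-n}\;.
\end{equation}

Next we show that the contour carries no information about $\xi_k$ at the scales $k\in O_n(x)$. Fix $J\subset K_n$, and set
\[
U:=\bigcup_{k\in J}U_k(x)\subset D\;,\qquad E_J:=E_n(x)\cap\{O_n(x)=J\}\;.
\]
The event $E_J$ is determined by $(A_0,A)$, and on $E_J$ both sets miss $U$. Hence $E_J\in\mcF_U$ by (F1).

Let $k\in J$. By \eqref{eq:ring} we have $f_k|_P\in C_c^\infty(U)$. For $\phi\in C_c^\infty(D)$, the variable $\Gamma(\phi)$ is $h$ tested against $\phi-\int\phi(z)\omega_z\,dz\in\mcM_0$. Since $f_k$ vanishes on $\partial D$, equation \eqref{eq:xi} gives $\EE[\xi_k\Gamma(\phi)]=\sigma^{-1}\int_D\phi f_k$. Equivalently,
\[
\EE\big[\xi_k\,(\Gamma,v)_\nabla\big]=\sigma^{-1}(f_k|_P,v)_\nabla\qquad\text{for all }v\in H_0^1(D)\;,
\]
and this vanishes when $v$ is harmonic in $U$. So $(\xi_k)_{k\in J}$ is orthogonal both to the Gaussian variables generating $\mcF_U$ and to all the $X_j^{y,y'}$. It is therefore independent of the pair $(\mathbf{1}_{E_J},I)$.

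Suppose now that $|J|\ge3n/4$, and condition on $E_J$ and on a value of $I$ with $|I|\le n/4$. By \eqref{eq:split}, there is a wall of height $3M$ at every scale $k\in J\setminus I$ with $\xi_k>4\sigma M$. The number of such scales is binomial, with at least $n/2$ trials and success probability $4p$. Its mean is at least $2pn$, so by the Chernoff bound it is less than $pn$ with probability at most $e^{-pn/4}$. Summing over $J$ and using Lemma~\ref{lem:porous} and \eqref{eq:I}, we find
\[
\PP\big(E_n(x),\ \mcN_n(x;h,3M)<pn\big)\le e^{-pn/4}\,\PP(E_n(x))+3\cdot100^{-n}\;.
\]
The first term is $\lesssim_s\eps_n^{\kappa+c}$ by \eqref{eq:onepoint} and \eqref{eq:c}. The second equals $30\,\eps_n$, which suffices since $\kappa+c\le1$.
\end{proof}

\section{Intersections of transversal contours}\label{sec:gap}

\begin{theorem}\label{thm:gap}
Let $P$ and $Q$ be planes meeting in a line at an angle $\theta\in(0,\pi/2]$, and let $c=c(d,\theta)>0$ be as in \eqref{eq:c}. If $\mathcal{K}_P$ is a $\kappa$-contour of $h_P$ and $\mathcal{K}_Q$ is a $\kappa$-contour of $h_Q$, then almost surely
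\[
\dim(\mathcal{K}_P\cap\mathcal{K}_Q)\le1-\kappa-c\;.
\]
In particular, for every $a\in[\lambda,2\lambda]$, almost surely
\[
\dim(\mcA_P^a\cap\mcA_Q^a)\le1-\kappa_a-c\qquad\text{and}\qquad\dim(\mcL_P\cap\mcL_Q)\le\tfrac12-c\;.
\]
\end{theorem}
\begin{proof}
Call a subset of $\ell=P\cap Q$ \emph{small} if its dimension is at most $1-\kappa-c$. Countable unions of small sets are small.

We claim that, in the setting of Proposition~\ref{prop:rare}, the set
\begin{equation}\label{eq:exceptional1}
\big\{x\in\ell\cap(A\setminus A_0)\ :\ \mcN_n(x;\Gamma_D,M)\ge pn\text{ for infinitely many }n\big\}
\end{equation}
is almost surely small. It suffices to treat, for each $s>0$, the part $\Xi$ of this set at distance more than $2s$ from $A_0$. Let $\Lambda_n$ be the set of $z\in\eps_n\mathbb{Z}\cap D$ for which $E_n(z)$ occurs and $\mcN_n(z;\Gamma_D,M)\ge pn$. By Remark~\ref{rem:stable}, every $x\in\Xi$ satisfies $x_{2n}\in\Lambda_n$ for infinitely many $n$. Thus, for every $n_0$, the intervals $[z,z+\eps_n)$ with $z\in\Lambda_n$ and $n\ge n_0$ cover $\Xi$. For $t>1-\kappa-c$, Proposition~\ref{prop:rare} gives
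\[
\EE\Big[\sum_n|\Lambda_n|\,\eps_n^t\Big]\lesssim\sum_n\eps_n^{t-1+\kappa+c}<\infty\;.
\]
Hence $\Xi$ almost surely has zero $t$-dimensional Hausdorff measure, which proves the claim. The same argument shows that, in the setting of Proposition~\ref{prop:frequent}, the set
\begin{equation}\label{eq:exceptional2}
\big\{x\in\ell\cap(A\setminus A_0)\ :\ \mcN_n(x;h,3M)<pn\text{ for infinitely many }n\big\}
\end{equation}
is almost surely small.

Now let $\mathcal{K}_Q$ be defined by the field $\Gamma_D+g$, where $D\subset Q$. By Lemma~\ref{lem:shift}, the set \eqref{eq:exceptional1} remains small when $\Gamma_D$ is replaced by $\Gamma_D+g$ throughout. The difference between $h_Q$ and $\Gamma_D+g$ is smooth in $D$. By Remark~\ref{rem:stable}, every $x\in\ell\cap D$ therefore satisfies $\mcN_n(x;h,2M)\le\mcN_n(x;\Gamma_D+g,M)$ for large $n$. So, outside a small set,
\begin{equation}\label{eq:few}
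x\in\ell\cap\mathcal{K}_Q\quad\Longrightarrow\quad\mcN_n(x;h,2M)<pn\ \text{ for all large }n\;.
\end{equation}

Similarly, let $G$ be the function which Lemma~\ref{lem:shift} associates with $\mathcal{K}_P$. The set \eqref{eq:exceptional2} remains small when $h$ is replaced by $h+G$, and this replacement turns $A\setminus A_0$ into $\mathcal{K}_P$. Every $x\in\ell$ satisfies $\mcN_n(x;h,2M)\ge\mcN_n(x;h+G,3M)$ for large $n$. So, outside a small set,
\begin{equation}\label{eq:many}
x\in\ell\cap\mathcal{K}_P\quad\Longrightarrow\quad\mcN_n(x;h,2M)\ge pn\ \text{ for all large }n\;.
\end{equation}

The conclusions of \eqref{eq:few} and \eqref{eq:many} exclude each other, so $\mathcal{K}_P\cap\mathcal{K}_Q$ is small. The remaining statements follow by taking countable unions, since $c$ does not depend on the contours.
\end{proof}

We write $c_*:=c(d,\pi/2)$.

\begin{corollary}\label{cor:trace}
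Let $\ell\subset P$ be a line, and suppose that $\rho$ is uniform on a sphere centred on $\ell$. If a random compact set $\Xi\subset\mcL_P\cap\ell$ is a measurable function of the restriction of $h$ to $\ell$, then $\dim\Xi\le\frac12-c_*$ almost surely.
\end{corollary}
\begin{proof}
Let $\iota$ be a rotation which fixes $\ell$ pointwise and maps $P$ to a plane $Q$ at angle $\pi/2$. The field $h\circ\iota$ has the same law as $h$ and the same restriction to $\ell$. Hence $\Xi$ is also covered by countably many $\frac12$-contours of $h_Q$, and Theorem~\ref{thm:gap} applies.
\end{proof}

\section{Application to level surfaces}\label{sec:surfaces}
In this section $d\ge3$ is arbitrary. For odd $d$, Theorem~\ref{thm:gap} holds with $c(d,\theta):=c(d+1,\theta)$. We use Marstrand's slicing theorem in the following form, see \cite[Thm.~8.19 and Thm.~10.10]{Mat95}: if $K\subset\R^2$ is compact and $\dim K>t>1$, then $\dim(K\cap\ell)\ge t-1$ for a set of lines $\ell$ of positive measure.

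\begin{theorem}\label{thm:sections}
Let $a\in[\lambda,2\lambda]$. Almost surely, the following holds simultaneously for all sets $S\subset\R^d$. If $S\cap P\subset\mcA_P^a$ for almost every plane $P$, then for almost every $P$ all compact subsets of $S\cap P$ have dimension at most $2-\kappa_a-c_*$.
\end{theorem}
\begin{proof}
For an isometry $\iota$ of $\R^d$, let $\ell_\iota$, $P_\iota$ and $Q_\iota$ be the images under $\iota$ of $\R e_1$, $\R e_1+\R e_2$ and $\R e_1+\R e_3$. By Theorem~\ref{thm:gap}, Remark~\ref{rem:versions} and Fubini's theorem, almost surely
\[
\dim(\mcA^a_{P_\iota}\cap\mcA^a_{Q_\iota})\le1-\kappa_a-c_*\qquad\text{for Haar-almost every }\iota\;.
\]
Fix a realisation with this property. The rest of the proof is deterministic.

Let $S$ be as in the statement. For almost every $\iota$ the hypothesis holds for both $P_\iota$ and $Q_\iota$, so $S\cap\ell_\iota\subset\mcA^a_{P_\iota}\cap\mcA^a_{Q_\iota}$. It follows that
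\begin{equation}\label{eq:lines}
\dim(S\cap\ell_\iota)\le1-\kappa_a-c_*
\end{equation}
outside a Haar null set. Haar measure is invariant under right composition with isometries of $\R e_1+\R e_2$. By Fubini's theorem, for almost every plane $P$ the bound \eqref{eq:lines} therefore holds for almost every line in $P$. Since $2-\kappa_a-c_*>1$, the slicing theorem gives the claim for each such $P$.
\end{proof}

\begin{lemma}\label{lem:continua}
For each plane $P$, almost surely $\mcL_P$ contains an arc, and every non-degenerate continuum in $\mcL_P$ has dimension at least $3/2$.
\end{lemma}
\begin{proof}
By (F2), the conformal radius of $D\setminus\bA_\lambda^m$ at the centre of $D$ tends to zero as $m\to\infty$. Hence some level line enters $\frac12D$, which gives the first claim.

By (F3) and Lemma~\ref{lem:shift}, $\mcL_P$ is a countable union of compact simple arcs, all of whose non-degenerate subarcs have dimension $3/2$. Let $K\subset\mcL_P$ be a non-degenerate continuum. By Baire's theorem, one of these arcs contains $K\cap\overline B$ for some disc $B$ centred on $K$, and we may assume that $K\not\subset\overline B$. The component of $K\cap\overline B$ containing the centre then reaches $\partial B$, so it is a non-degenerate subarc.
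\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $d\ge3$. Almost surely, every set $S\subset\R^d$ such that $S\cap P\subset\mcL_P$ for almost every plane $P$ has the following properties.
\begin{enumerate}
\item For almost every $P$, the section $S\cap P$ contains no non-degenerate continuum. In particular it contains no arc of a level line, and $S\cap P\ne\mcL_P$.
\item No compact subset of $S$ disconnects an open ball of $\R^d$.
\item The set $S$ contains no homeomorphic image of $[0,1]^{d-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We work on the event that the conclusion of Theorem~\ref{thm:sections} holds for $a=\lambda$, and that the conclusion of Lemma~\ref{lem:continua} holds for almost every $P$. This event has probability one.

For almost every $P$, a non-degenerate continuum in $S\cap P$ would have dimension at least $3/2$ and at most $3/2-c_*$. This proves the first item.

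Suppose that a compact set $K\subset S$ disconnects an open ball $\mathcal{B}$. The planes meeting two given components of $\mathcal{B}\setminus K$ form a non-empty open set, which has positive measure. For each such plane $P$, the compact set $K\cap P$ disconnects the disc $\mathcal{B}\cap P$. A totally disconnected compact set has topological dimension zero, so it cannot disconnect a disc \cite[Ch.~IV]{HW41}. Hence $K\cap P$ contains a non-degenerate continuum, contradicting the first item.

Finally, let $K\subset S$ be a homeomorphic image of $[0,1]^{d-1}$. Take an open ball $\mathcal{B}$ which is centred at the image of an interior point of the cube and misses the image of its boundary. Then $K\cap\mathcal{B}$ is a non-empty $(d-1)$-manifold without boundary which is closed in $\mathcal{B}$. By Alexander duality with $\mathbb{Z}/2$ coefficients it disconnects $\mathcal{B}$, contradicting the second item.
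\end{proof}

\begin{remark}\label{rem:thick}
The constant $c_*$ does not depend on $a$. Hence $2-\kappa_a-c_*<3/2$ for all $a>\lambda$ sufficiently close to $\lambda$. Even if the sections of $S$ are only required to lie in the thicker sets $\mcA_P^a$, Theorem~\ref{thm:sections} shows that almost none of them contains a curve of dimension $3/2$.

For general $a\in[\lambda,2\lambda]$, the set $\bA_a$ has dimension $2-\kappa_a$ by \cite{SSV22}, so the sections in Theorem~\ref{thm:sections} are strictly thinner than two-valued sets. Taking $a=2\lambda$, we see that the $\CLE_4$ carpets of the planar restrictions cannot be assembled into a subset of $\R^d$ either.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} concerns level surfaces in the sense of \eqref{eq:compatible}. It makes no claim about random surfaces whose sections are unrelated to the planar level lines. It is also consistent with the expectation in \cite{DRSV17} that, in each fixed plane, the macroscopic contour lines of an approximation to $h$ converge to $\SLE_4$ loops. What it shows is that the level lines in different planes are not the sections of a common set.
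\end{remark}

\section{Proof of the porosity lemma}\label{sec:porous}
The idea is that, near a point which $A$ approaches closely, Lemma~\ref{lem:pinning} keeps bounded a difference of averages whose unconditional variance is large.

\begin{proof}[Proof of Lemma~\ref{lem:porous}]
We may assume that $\dist(x,\partial D)>s$. Let $\delta\in(0,1/20)$ be a parameter to be chosen below. Fix $J\subset K_n$ with $|J|\ge n/4$, and a point $z_k\in\{x_k+r_ke,\,x_k-r_ke\}$ for each $k\in J$. Consider the event
\[
F:=\{\dist(x,A_0)>s\}\cap\bigcap_{k\in J}\{A\cap B(z_k,\delta r_k)\ne\emptyset\}\in\mcF\;.
\]
The event in the lemma is covered by at most $3^n$ events of this form.

The discs $B(z_k,r_k/5)\subset\Sigma_k(x)$ are disjoint and lie in $D$. For $k\in J$ set
\[
X_k:=\Gamma\big(\psi_{B(z_k,\delta r_k)}-\psi_{B(z_k,r_k/10)}\big)\;.
\]
The test measure is radial about $z_k$ and has mass zero. Its logarithmic potential therefore vanishes outside $B(z_k,r_k/10)$, and so coincides with its Green potential in $D$. It follows that the $X_k$ are independent centred Gaussians with a common variance $v_\delta$. Let $m(t)$ be the mass which the test measure gives to $B(z_k,tr_k)$. Then $m(t)\ge3/4$ for $\delta\le t\le1/20$, and computing the Dirichlet energy of the potential gives
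\[
v_\delta=\int_0^\infty m(t)^2\,\frac{dt}t\ge\frac12\log\frac1{20\delta}\;.
\]

On $F$, the conditional mean of $X_k$ given $\mcF$ is at most $2\pi$ in absolute value. Applying Lemma~\ref{lem:pinning} to each of the two discs separately shows that its conditional variance is at most $4C_0$. Thus $\EE[X_k^2\,|\,\mcF]\le C_2:=4\pi^2+4C_0$ on $F$. We apply Markov's inequality first conditionally on $\mcF$, and then unconditionally to $\exp(-\sum_kX_k^2)$. This gives
\[
\tfrac12\PP(F)\le\PP\Big(\sum_{k\in J}X_k^2\le2C_2|J|\Big)\le\Big(\frac{e^{2C_2}}{\sqrt{1+2v_\delta}}\Big)^{|J|}\;.
\]
Choose the absolute constant $\delta$ so small that the fraction is at most $300^{-4}$. Then $\PP(F)\le2\cdot300^{-n}$, and summing over the at most $3^n$ choices completes the proof.
\end{proof}

\appendix
\section{Symbolic Index}
\begin{center}
\begin{longtable}{p{.17\textwidth}p{.58\textwidth}p{.14\textwidth}}
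\toprule
Object & Meaning & Ref.\\
\midrule
\endhead
\bottomrule
\endfoot
$h$, $h_P$ & the field and its restriction to a plane & Def.~\ref{def:field}\\
$\Gamma_D$, $\mfh_D$ & zero boundary and harmonic parts of $h_P$ in $D$ & Sec.~\ref{sec:prelim}\\
$\xi_f$ & Gaussian variable dual to a smooth function $f$ & Eq.~\eqref{eq:xi}\\
$\bA_a^m$ & iterated two-valued set & Sec.~\ref{sec:local}\\
$(A_0,A)$, $H$, $\mcF$ & admissible pair, its conditional mean and $\sigma$-algebra & Def.~\ref{def:admissible}\\
$\kappa_a$ & one-point exponent $\pi^2/(8a^2)$ & Lem.~\ref{lem:examples}\\
$\mcL_P$, $\mcA_P^a$ & level lines and two-valued sets of $h_P$ & Def.~\ref{def:level}\\
$r_k$, $K_n$, $\eps_n$ & scales & Eq.~\eqref{eq:scales}\\
$E_n(x)$ & event that a contour comes close to $x$ & Eq.~\eqref{eq:En}\\
$O_n(x)$ & scales at which $A$ misses the discs $U_k(x)$ & Lem.~\ref{lem:porous}\\
$\sigma$, $N$, $M$, $p$, $c$ & constants depending on $d$ and $\theta$ & Sec.~\ref{sec:constants}\\
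$T_k$, $\mcN_n$ & height and number of walls & Def.~\ref{def:wall}\\
\end{longtable}
\end{center}

\end{document}
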